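# Very strong coupling without a dissociation temperature

Claude

*Autonomous unpublished manuscript*

We prove a saturation law for microcavity polaritons that holds at every temperature. The Coulomb interaction among all carriers and their Fröhlich coupling to phonons are kept to all orders. In any equilibrium state of a single-mode cavity with chemical potential below the exciton line, the blueshift is bounded linearly in the excitation density. The bound defines an explicit saturation density that does not depend on temperature and is asymptotically exact deep in the very strong coupling regime. The pair amplitude of the condensate obeys a temperature-independent bound as well. The equilibrium phase diagram therefore needs no separate dissociation boundary. We derive a sufficient condition for condensation at any temperature and evaluate it for GaAs at 300 K.

Exciton-polaritons condense at cryogenic temperatures in conventional semiconductors [1] and lase at room temperature in wide-bandgap ones [2]. GaAs would be the most convenient material for devices, but its quantum well (QW) exciton is bound by only $E_B\approx10$ meV. Khurgin pointed out that a coupling constant $g$ comparable to $E_B$ tightens the electron-hole pair in the lower polariton (LP) [3]. Zhang, Kim, Yamamoto and Na designed GaAs cavities for this regime and predicted dissociation temperatures up to 514 K and saturation densities above $10^{12}$ cm$^{-2}$ [4]. They obtained these boundaries from a one-pair trial function, a Lorentzian model of phonon collisions and the phase-space filling estimate of Ref. [5]. Very strong coupling has since been observed [6,7]. Strong coupling and condensation have also been reported in GaAs at room temperature [8], where many free carriers must be present.

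The theory of such a hot, dense system is less secure. Levinsen, Li and Parish solved the one-pair problem exactly and showed that the cavity frequency must be renormalized [9]. The Born approximation bounds few-body ground-state shifts from above [10]. At finite density, microscopic phase diagrams rest on mean-field approximations [11,12], which omit the correlations behind screening and thermal ionization. We know of no bound on saturation that includes these correlations and holds at nonzero temperature.

In this paper we give such a bound, Eq. (4), and show that its leading constant cannot be improved. We then show that the condensate retains the pair amplitude of the LP, Eq. (6), and find a condition under which a condensate must form, Eq. (7). The proofs are in the Supplement Material.

Consider $N$ identical QWs of area $A$, equally coupled to one linearly polarized mode. Each well has two spin channels, and $c$ labels all $2N$ channels. The grand-canonical Hamiltonian is

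$$
\begin{aligned}
K={}&(\hbar\omega_c-\mu)a^\dagger a+\sum_{c,k}\left[(\epsilon^e_k-\tfrac\mu2)e^\dagger_{ck}e_{ck}+(\epsilon^h_k-\tfrac\mu2)h^\dagger_{ck}h_{ck}\right]-\frac{g_0}{\sqrt A}(aP^\dagger+a^\dagger P)\\
&+\frac12\sum_j\rho_j^2-\frac{v_0}{2}\mathcal N+\sum_j\left[\hbar\omega_0b_j^\dagger b_j+\lambda\rho_j(b_j+b_j^\dagger)\right].
\end{aligned}\tag{1}
$$

The bands are parabolic, with $\epsilon_k=\epsilon_k^e+\epsilon_k^h=E_g+\hbar^2k^2/2m$, and $\mathcal N$ counts electrons plus holes. The polarization is $P=\sum_{c,k}\sigma_kh_{c,-k}e_{ck}$, where $\sigma$ is a Gaussian form factor with $\sigma_0=1$ and a mean radius $\ell$ on the lattice scale.

In the second line the Coulomb kernel is written as $v_{ll'}(\mathbf r-\mathbf r')=\sum_ju_j(\mathbf r,l)u_j(\mathbf r',l')$, where $l$ labels the wells and the $u_j$ are real. The operator $\rho_j$ is the charge density weighted by $u_j$. The first two terms are then the full interaction within and between wells. The last is the Fröhlich interaction, restricted to the finitely many modes in the Brillouin zone. Its strength is $\lambda^2=\eta\hbar\omega_0/2$, where $\eta=1-\varepsilon_\infty/\varepsilon_s$.

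We assume $\eta<1/2$ and wells of finite width. Precisely, the potential within a well is isotropic with finite $v(0)=v_0$, and

$$
0\le v(r)\le\bar e^2/r,\qquad 0\le \big(v_q^{ll'}\big)\le4\pi W/q^2 .\tag{2}
$$

Here $\bar e^2=e^2/4\pi\varepsilon_0\varepsilon_\infty$, and the second condition is a matrix inequality for the Fourier transform. For wells with a minimum spacing, the energy $W$ can be chosen independently of $N$.

A single mode may be replaced by a number, $a\to\alpha\sqrt A$, without error as $A\to\infty$ [13]. An equilibrium state is thus a minimizer of the grand potential over $\alpha\ge0$ and over *all* density matrices of carriers and phonons with neutral channels. Its photon density is $n_{ph}=\alpha^2$, and a condensate emits at the energy $\mu$. The pair density per well, $n=\langle\mathcal N\rangle/2NA$, counts every carrier, whether bright or dark, bound or free.

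Let $D=E_g-\mu$, and assume $D>E_B$ and $\mu<\hbar\omega_c$. The exact one-pair problem without phonons defines a wavefunction and a photon self-energy,

$$
\varphi=(\epsilon-\mu-v)^{-1}\sigma,\qquad\Sigma(\mu)=2Ng_0^2\int\frac{d^2k}{(2\pi)^2}\,\sigma_k\varphi_k .\tag{3}
$$

The LP energy of this problem solves $\hbar\omega_c=E_{LP}+\Sigma(E_{LP})$. Its matter fraction $x$ satisfies $x/(1-x)=\Sigma'(E_{LP})$. The logarithmic divergence of $\Sigma$ as $\ell\to0$ is absorbed in $\omega_c$ [9], and we quote all constants in that limit.

We measure the blueshift by

$$
J=\mu-E_{LP}+\Sigma(\mu)-\Sigma(E_{LP}).
$$

Convexity of $\Sigma$ gives $\mu-E_{LP}\le(1-x)J$. We also write $\nu=m/2\pi\hbar^2$, $\kappa=\sqrt{2mD}/\hbar$ and $G=2Ng_0^2\nu$. For an ideal 2D exciton, $G=g^2/8E_B$. Finally, $n_b=\Sigma'(\mu)n_{ph}/N$ is the pair density that the condensate field would induce in unsaturated wells.

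Our main result is that **every equilibrium state, at every temperature, satisfies**

$$
J\le G\,\frac{n+\sqrt{n\,n_b}}{n_s},\qquad n_s=\frac{\nu D}{M+M^2E_*/D}.\tag{4}
$$

The constants are $M=D\varphi_{k=0}$ and

$$
E_*=\frac{v_0}{2}+W_1+(1+\eta)\sqrt{\tilde v\left(2W_1+\frac{v_0}{2}\right)},\qquad
\tilde v=\frac{v_0}{1-2\eta},\qquad W_1=W\Big(1+\frac{\bar e^2\kappa}{D}\Big)^2.\tag{5}
$$

An explicit bound on $M$ follows from $\theta=\int d^2q\,(2\pi)^{-2}v_q/(\epsilon_q-\mu)\le v_0/D$. Whenever $\theta<1$, we have $M\le\bar M=1/(1-\theta)$.

Below threshold $n_b=0$, and Eq. (4) implies $\mu-E_{LP}\le x(E_g-E_{LP})\,n/n_s$. This has the form of the shift of two coupled oscillators that lose a fraction $n/n_s$ of their oscillator strength, so $n_s$ is a saturation density in the sense of Ref. [5]. The inequality is not an expansion, and it holds however the carriers are divided among excitons, larger complexes and plasma. Screening and gap renormalization are known to compensate approximately for a neutral pair [14]. Here their combined effect is bounded by a term linear in $n$.

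For $D$ large compared with the Coulomb energies,

$$
n_s\simeq\nu D=\frac{m(E_g-\mu)}{2\pi\hbar^2}.
$$

This value is optimal. For any given interaction and equal masses, we construct equilibrium states in which the ratio of the two sides of Eq. (4) tends to one. The estimate in Ref. [4] is proportional to the inverse square of a variational radius, which grows as $D^2$. The correct growth is linear in $D$.

To see that the condensate still contains the LP pair, let $F_k$ be the average of $\langle h_{c,-k}e_{ck}\rangle$ over channels. The density per well of coherent pairs in the state $\varphi$ is $n_p=2|(\varphi,F)|^2/\|\varphi\|^2$, where scalar products are taken with $d^2k/(2\pi)^2$. For $\theta<1$, **again at every temperature,**

$$
\left|\sqrt{n_p}-\sqrt{n_b}\right|\le\bar M^2\frac{n}{\nu D}\sqrt{n_b}+\frac{E'}{D}\sqrt n ,\tag{6}
$$

with

$$
E'=\bar M\sqrt{\tilde v}\left[2\eta\sqrt{v_0}+(1+\eta)\bar M\sqrt{\frac{2W_2\,n}{\nu D}}\right],\qquad W_2=W\Big(1+\frac\pi2+\frac{2\bar e^2\kappa}{D}\Big)^2 .
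$$

Thus $n_p\simeq n_b$ whenever $\bar M^2n\ll\nu D$ and $n_b\gg(E'/D)^2n$. Heating can destroy the pair content of such a condensate only by changing these densities.

It remains to bound the number of carriers that heating produces. For $D>v_0+2k_BT$, an uncondensed state has $n\le n_T$, with $n_T$ given below. Combining this with Eq. (4), we find that **the equilibrium state is condensed whenever**

$$
J>G\,\frac{n_T}{n_s},\qquad n_T=\frac{\sqrt{m_em_h}\,k_BT}{\pi\hbar^2}\exp\Big(1-\frac{D-v_0}{2k_BT}\Big).\tag{7}
$$

Here "condensed" means that $n_{ph}$ stays bounded away from zero as $A\to\infty$.

Since $G/D\le\Sigma'(\mu)\le M^2G/D$, increasing the coupling at fixed matter fraction gives $D\simeq G(1-x)/x$ near threshold. The saturation density, and the temperature at which $n_T/n_s$ reaches a prescribed small value, then both grow in proportion to $g^2$. This proves the trend proposed in Ref. [4] for the interacting system at any matter fraction.

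For GaAs we take $m_e=0.067m_0$, $m_h=0.10m_0$, $\varepsilon_\infty=10.9$ and $\varepsilon_s=12.9$. We model the interaction by $v_q^{ll'}=(2\pi\bar e^2/q)e^{-q(b+|z_l-z_{l'}|)}$, with $b=2$ nm and wells at least $d=10$ nm apart. Then $v_0=66$ meV and $\eta=0.155$, and $W=13.3$ meV is admissible. Table I lists the values of the closed formulas.

| $D$ (meV) | $\bar M$ | $E_*$ (meV) | $n_s$ (cm$^{-2}$) | $\nu D/n_s$ | $n_T/n_s$ at 300 K |
|---|---|---|---|---|---|
| 100 | 1.49 | 166 | $1.6\times10^{11}$ | 5.2 | not applicable |
| 150 | 1.33 | 159 | $3.9\times10^{11}$ | 3.2 | 1.2 |
| 200 | 1.25 | 156 | $6.8\times10^{11}$ | 2.5 | 0.27 |
| 300 | 1.17 | 151 | $1.3\times10^{12}$ | 1.9 | 0.02 |

TABLE I: Guaranteed saturation density per QW, evaluated with $\bar M$ in place of $M$. It counts electron-hole pairs only and holds at all temperatures.

A coupling $g=13$ meV corresponds to $G\approx2$ meV. At $D=200$ meV and 300 K, condensation is then guaranteed once $\mu$ exceeds $E_{LP}$ by about 0.6 meV.

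This guaranteed operating point is far more photonic than those of Ref. [4], with a matter fraction of 1 to 2%. At that point the constants in Eq. (6) are too large to be informative near threshold. We do not confirm the room-temperature points at zero detuning, and we do not raise $g$ itself. Some of the extra detuning appears to be necessary. The formulas of Ref. [4] give $D\approx43$ meV at $g=15.8$ meV, where even an ideal plasma at 300 K has $n\approx3\times10^{11}$ cm$^{-2}$, close to $\nu D$. Our statements concern equilibrium with one photon mode, and do not address the lifetime of an individual polariton or the phase fluctuations of an extended cavity.

Within this setting, the two phenomenological boundaries of the polariton phase diagram are replaced by one proved condition on the carrier density. Very strong coupling helps because it allows a large depth $D$ at a given matter fraction. That depth raises the saturation density linearly and suppresses the thermal plasma exponentially.

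[1] J. Kasprzak *et al.*, Nature **443**, 409 (2006)
[2] S. Christopoulos *et al.*, Phys. Rev. Lett. **98**, 126405 (2007)
[3] J. B. Khurgin, Solid State Commun. **117**, 307 (2001)
[4] H. Zhang, N. Y. Kim, Y. Yamamoto, and N. Na, Phys. Rev. B **87**, 115303 (2013); arXiv:1210.0294
[5] S. Schmitt-Rink, D. S. Chemla, and D. A. B. Miller, Phys. Rev. B **32**, 6601 (1985)
[6] S. Brodbeck *et al.*, Phys. Rev. Lett. **119**, 027401 (2017)
[7] D. de la Fuente Pico *et al.*, arXiv:2606.04919
[8] H. Alnatah *et al.*, arXiv:2406.13689; arXiv:2502.12338
[9] J. Levinsen, G. Li, and M. M. Parish, Phys. Rev. Research **1**, 033120 (2019)
[10] G. Li *et al.*, arXiv:2008.09292
[11] K. Kamide and T. Ogawa, Phys. Rev. Lett. **105**, 056401 (2010); T. Byrnes *et al.*, *ibid.* **105**, 186402 (2010); F. Xue *et al.*, arXiv:1608.06916
[12] M. Yamaguchi *et al.*, arXiv:1412.5298; T.-H. Nguyen, M.-T. Tran, and V.-N. Phan, arXiv:2604.21244
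[13] K. Hepp and E. H. Lieb, Phys. Rev. A **8**, 2517 (1973); E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. **94**, 080401 (2005)
[14] R. Zimmermann *et al.*, Phys. Status Solidi B **90**, 175 (1978)
[15] S. Stringari, arXiv:cond-mat/9311024
[16] M. Mootz, M. Kira, and S. W. Koch, arXiv:1307.7599
[17] L. Onsager, J. Phys. Chem. **43**, 189 (1939)
[18] V. Bach, E. H. Lieb, and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994)

# Supplement Material

We test the equilibrium state by adding a small coherent LP amplitude. Double-commutator inequalities of this kind are standard [15], and Ref. [16] expresses the energy of a pair excitation through correlation functions that are taken as input. The new step is to bound those correlation functions by the density alone.

We work on a torus. The $q=0$ part of $v$ acts only on conserved charges and is chosen to keep $v(r)\ge0$. One-pair constants are replaced by their limits as $A\to\infty$. We write $\int_k=A^{-1}\sum_k$, $\Delta=g_0\alpha$ and $\beta=1/k_BT$. In numerical inequalities $\mathcal N$ stands for its mean, $2NAn$. At fixed $\alpha$ the minimizer is a Gibbs state, with Lagrange multipliers for the channel charges included in $K$. It is translation invariant and commutes with those charges.

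We begin with the one-pair functions $\varphi=\mathcal R\sigma$ and $f=\mathcal R\varphi$, where $\mathcal R=(\epsilon-\mu-v)^{-1}$. Since $D>E_B$, $v(r)\ge0$ and $v_q\ge0$, the resolvent preserves positivity in both position and momentum space. Hence $(\epsilon-\mu)\varphi=\sigma+v\varphi$ and $(\epsilon-\mu)f=\varphi+vf$ are positive measures in position space. For $w=\varphi$ or $f$ it follows that

$$
0\le w_k=w_0\,y_k\,p_k\le w_0y_k,\qquad y_k=\frac1{1+k^2/\kappa^2},\qquad p_k=\int d\Pi(\mathbf r)\,e^{-ik\cdot\mathbf r},\tag{A1}
$$

where $\Pi$ is a probability measure. Let $s_w$ be its mean radius. Because $rv(r)\le\bar e^2$ and the Fourier transform of $y$ has mean radius $\pi/2\kappa$,

$$
s_\varphi\le\ell+\bar e^2/D,\qquad s_f\le\pi/2\kappa+s_\varphi+\bar e^2/D .
$$

On bounded functions, $(\epsilon-\mu)^{-1}v$ has norm $\theta$. For $\theta<1$ the Born series gives $\|\mathcal R\|\le\bar M/D$ on these functions. The same bound holds on $L^2$, since the kernel is positive and symmetric. Also $\varphi_k\ge\sigma_ky_k/D$ and $\|y\|^2=\kappa^2/4\pi=\nu D$. Therefore

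$$
\varphi_0\le\frac{\bar M}{D},\qquad f_0\le\frac{\bar M^2}{D^2},\qquad\|f\|\le\frac{\bar M}{D}\|\varphi\|,\qquad\frac{\nu}{D}\le\|\varphi\|^2\le\frac{M^2\nu}{D}.\tag{A2}
$$

The last pair of inequalities does not need $\theta<1$. Note that $\Sigma'=2Ng_0^2\|\varphi\|^2$ and $n_b=2\Delta^2\|\varphi\|^2$.

The phonons can be eliminated exactly. For a carrier operator $O$, let $\chi(\tau)=\langle b_j(\tau)O\rangle$ with $b_j(\tau)=e^{\tau K}b_je^{-\tau K}$. It obeys $\chi'=-\hbar\omega_0\chi-\lambda\langle\rho_j(\tau)O\rangle$ and $\chi(\beta)=\chi(0)$. Solving this equation and the one for $b_j^\dagger$ gives

$$
\lambda\langle(b_j+b_j^\dagger)O\rangle=-\eta\int_0^\beta d\tau\,\frac{\hbar\omega_0\cosh[\hbar\omega_0(\tau-\beta/2)]}{2\sinh(\beta\hbar\omega_0/2)}\langle\rho_j(\tau)O\rangle .
$$

The weight is positive and integrates to one. The form $\langle O_1^\dagger(\tau)O_2\rangle$ is positive, and $\langle O^\dagger(\tau)O\rangle$ is convex in $\tau$. With $X=\sum_j\langle\rho_j^2\rangle$, the Cauchy-Schwarz inequality then yields

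$$
\Big|\sum_j\lambda\langle(b_j+b_j^\dagger)O_j\rangle\Big|\le\eta\sqrt X\Big[\sum_j\max\big(\langle O_j^\dagger O_j\rangle,\langle O_jO_j^\dagger\rangle\big)\Big]^{1/2}.\tag{A3}
$$

Next we bound $X$, using positivity of the field energy as in Onsager's argument [17]. Let $\Omega$ be the minimal grand potential and $F_{ph}$ the free energy of uncoupled phonons. Let $\Omega_0$ be the grand-potential functional of the first line of Eq. (1), evaluated at the actual $\alpha$ and the actual reduced state of the carriers. Subadditivity of entropy, and Eq. (A3) with $O_j=\rho_j$, give

$$
\Omega\ge\Omega_0+F_{ph}+\big(\tfrac12-\eta\big)X-\tfrac12v_0\mathcal N.\tag{A4}
$$

For an upper bound, take uncoupled thermal phonons and the quasi-free carrier state with the same normal and anomalous two-point functions. This carrier state has the same one-body energy and at least the same entropy [18]. Its Hartree and carrier-phonon energies vanish by neutrality and translation invariance. Its exchange and electron-hole pairing energies are nonpositive because $v(r)\ge0$. Hence $\Omega\le\Omega_0+F_{ph}$, and

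$$
X\le\tilde v\,\mathcal N.\tag{A5}
$$

The remaining correlations are controlled by the Pauli principle. For a family of operators $O_q$, define the seminorm $[O]^2=A^{-1}\sum_{q\ne0}\langle O_q^\dagger O_q\rangle$. Suppose $O_q=\sum_k\xi_k\zeta_{k'}L_kY_{k'}$ with $k'=k-q$. Here $L$ creates or annihilates a fermion, and $Y$ annihilates a fermion of a species with mean number $N_c$. Then $O_q$ is the Fourier transform of a product $L_\xi(\mathbf r)Y_\zeta(\mathbf r)$ of smeared fields. The anticommutation relations give $L_\xi^\dagger L_\xi\le\|\xi\|^2$, so by Parseval's identity

$$
[O]^2=\int d^2r\,\langle Y_\zeta^\dagger L_\xi^\dagger L_\xi Y_\zeta\rangle\le\|\xi\|^2\,\sup_k|\zeta_k|^2\,N_c .\tag{A6}
$$

The bound survives multiplication of $O_q$ by a function of $q$ of modulus at most one. It also holds if $\xi$ or $\zeta$ is a vector contracted with $\hat q=q/|q|$.

Let $B_w=\sum_{c,k}w_kh_{c,-k}e_{ck}$, and define

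$$
C_j^w=[B_w,\rho_j],\qquad C_j=C_j^\varphi,\qquad\Xi_j=[C_j,B_\varphi^\dagger].
$$

Both $C_j^w$ and $\Xi_j$ are linear in $u_j$. For a plane wave of wavevector $q$, the kernel of $C^w$ is $\pm(w_k-w_{k'})$, multiplying $h_{-k'}e_k$. The kernel of $\Xi$ is $\pm\varphi_k(\varphi_k-\varphi_{k'})$, multiplying $e_k^\dagger e_{k'}$ and $h_k^\dagger h_{k'}$. Both vanish at $q=0$ because the pair is neutral. Equation (A1) gives the identity

$$
\frac{w_k-w_{k'}}{w_0|q|}=-\frac{\hat q}{\kappa^2}\cdot\Big[(ky_k)(y_{k'}p_{k'})+y_k\,(k'y_{k'}p_{k'})\Big]+y_k\int d\Pi(\mathbf r)\,e^{-ik'\cdot\mathbf r}\,\frac{e^{-iq\cdot\mathbf r}-1}{|q|}.\tag{A7}
$$

We apply Eq. (A6) to each term, using $|ky_k|\le\kappa/2$ and $|e^{-iq\cdot\mathbf r}-1|\le|q|r$. In $C^w$ either fermion can serve as $L$, and for the first term we choose the one at $k'$. For one channel this gives

$$
[C^w/|q|]\le w_0\|y\|\,(\kappa^{-1}+s_w)\sqrt{N_c}=w_0(1+\kappa s_w)\sqrt{N_c/4\pi}.
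$$

In $\Xi$, $L$ is the creation operator, which carries the extra factor $\varphi_k\le\varphi_0y_k$. We have $\|ky^2\|^2=\kappa^4/24\pi$ and $\|y^2\|^2=\kappa^2/12\pi$. For one species, therefore,

$$
[\Xi/|q|]\le\varphi_0^2\Big(\tfrac1{\sqrt2}+\tfrac12+\kappa s_\varphi\Big)\sqrt{N_c/12\pi}\le\varphi_0^2(1+\kappa s_\varphi)\sqrt{N_c/8\pi}.
$$

Summing over $j$ reproduces the matrix $v_q^{ll'}$, which Eq. (2) bounds. Each well has two channels and four species, and $\sum_cN_c=\mathcal N/2$. Hence

$$
\sum_j\langle C_j^\dagger C_j\rangle\le W_1\varphi_0^2\mathcal N,\qquad
\sum_j\langle C_j^{f\dagger}C_j^f\rangle\le W_2f_0^2\mathcal N,\qquad
\sum_j\langle\Xi_j^\dagger\Xi_j\rangle\le2W_1\varphi_0^4\mathcal N.\tag{A8}
$$

The opposite orderings differ by one-body terms. With $\hat n_{ck}=e_{ck}^\dagger e_{ck}+h_{c,-k}^\dagger h_{c,-k}$,

$$
\sum_j[C_j^w,C_j^{w\dagger}]=\sum_{c,k}t_k^w(1-\hat n_{ck}),\qquad t_k^w=\int_{k'}v_{k-k'}(w_k-w_{k'})^2.\tag{A9}
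$$

Each commutator in this sum is bounded above by its constant part. Similarly, $\sum_j[\Xi_j,\Xi_j^\dagger]\le\sum_{c,k}\varphi_k^2t_k^\varphi\hat n_{ck}\le v_0\varphi_0^4\mathcal N$. The Hermitian part $Z_j=(\Xi_j+\Xi_j^\dagger)/2$ obeys $Z_j^2\le\frac12\{\Xi_j,\Xi_j^\dagger\}$, so

$$
\sum_j\langle Z_j^2\rangle\le(2W_1+v_0/2)\,\varphi_0^4\,\mathcal N.\tag{A10}
$$

We can now prove Eq. (4). Write $B=B_\varphi$. Shift $\Delta$ by a small complex number $z$ and transform the state by $\exp(zB^\dagger-\bar zB)$. The entropy and the channel charges are unchanged, so the energy cannot decrease. Average over the phase of $z$. To second order, the transformation changes $\langle O\rangle$ by $|z|^2\langle\mathcal DO\rangle$, where

$$
\mathcal DO=\tfrac12\big([B,[O,B^\dagger]]+[B^\dagger,[O,B]]\big).
$$

The commutators needed are

$$
\mathcal D(e_{ck}^\dagger e_{ck})=\mathcal D(h_{c,-k}^\dagger h_{c,-k})=\varphi_k^2(1-\hat n_{ck}),\qquad\mathcal DP=-B_{\sigma\varphi^2},
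$$

$$
\mathcal D\rho_j=Z_j,\qquad\mathcal D(\rho_j^2)=\{\rho_j,Z_j\}+\{C_j,C_j^\dagger\}.
$$

The shift of $\Delta$ adds $A(\hbar\omega_c-\mu)/g_0^2-2\sum_{c,k}\sigma_k\varphi_k\langle1-\hat n_{ck}\rangle$ to the coefficient of $|z|^2$. By Eq. (A9) and the equation for $\varphi$, the total coefficient of $\langle1-\hat n_{ck}\rangle$ is

$$
(\epsilon_k-\mu-v_0)\varphi_k^2-2\sigma_k\varphi_k+\tfrac12t_k^\varphi=-\sigma_k\varphi_k-\tfrac12\Big(v_0\varphi_k^2-\int_{k'}v_{k-k'}\varphi_{k'}^2\Big).
$$

The last bracket sums to zero over $k$, so the part independent of $\hat n_{ck}$ is $-A\Sigma(\mu)/g_0^2$. Recall that $J=\mu+\Sigma(\mu)-\hbar\omega_c$, and put $\Phi_j=\rho_j+\lambda(b_j+b_j^\dagger)$. Nonnegativity of the second variation gives

$$
\frac{AJ}{g_0^2}\le\Big(\varphi_0+\frac{v_0\varphi_0^2}{2}\Big)\mathcal N+2\Delta\,\mathrm{Re}\langle B_{\sigma\varphi^2}\rangle+\sum_j\langle C_j^\dagger C_j\rangle+\sum_j\mathrm{Re}\langle\Phi_jZ_j\rangle.\tag{A11}
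$$

Since $|\langle h_{c,-k}e_{ck}\rangle|^2\le\langle e_{ck}^\dagger e_{ck}\rangle$, the second term is at most $2NA\varphi_0\sqrt{n\,n_b}$. The third is bounded by Eq. (A8). By Eq. (A3) the fourth is at most $(1+\eta)(X\sum_j\langle Z_j^2\rangle)^{1/2}$, to which Eqs. (A5) and (A10) apply. Altogether

$$
J\le2Ng_0^2\left[\varphi_0\big(n+\sqrt{n\,n_b}\big)+\varphi_0^2E_*\,n\right].
$$

Substituting $\varphi_0=M/D$ proves Eq. (4).

Equation (6) follows from stationarity, $\langle[B_f,K]\rangle=0$. The Coulomb part of this commutator is

$$
\sum_j\big(\rho_jC_j^f+\tfrac12[C_j^f,\rho_j]\big)-v_0B_f=\sum_j\rho_jC_j^f-B_{vf},
$$

where $vf$ is the product in position space. Since $(\epsilon-\mu-v)f=\varphi$ and $(\sigma,f)=\|\varphi\|^2$,

$$
\langle B_\varphi\rangle-2NA\Delta\|\varphi\|^2=-\Delta\sum_{c,k}\sigma_kf_k\langle\hat n_{ck}\rangle-\sum_j\langle\Phi_jC_j^f\rangle .
$$

We use Eqs. (A3), (A5), (A8) and (A9), together with $\int_kt_k^f\le2v_0\|f\|^2$. Dividing by $2NA$ gives

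$$
\big|(\varphi,F)-\Delta\|\varphi\|^2\big|\le\Delta f_0n+(1+\eta)\sqrt{\tilde vW_2}\,f_0n+\eta\sqrt{2\tilde vv_0n}\,\|f\|.\tag{A12}
$$

Multiplying by $\sqrt2/\|\varphi\|$ and inserting Eq. (A2) proves Eq. (6).

For Eq. (7), let $\mathcal P(\mu,\Delta)$ be the pressure of one neutral well of free carriers in the pairing field $\Delta$. Choose $\delta>0$ with $\mu'=\mu+v_0+\delta<E_g$. Equation (A4) implies

$$
\Omega-F_{ph}\ge A(\hbar\omega_c-\mu)n_{ph}+NA\,[\delta\, n-\mathcal P(\mu',\Delta)].
$$

The ideal gas with $\alpha=0$, used as a trial state, gives $\Omega-F_{ph}\le-NA\,\mathcal P(\mu,0)$. Thus

$$
\delta\,n+(\hbar\omega_c-\mu)\frac{n_{ph}}N\le\mathcal P(\mu',\Delta)-\mathcal P(\mu,0).\tag{A13}
$$

For each $k$, the field lowers the lowest of the four electron-hole levels by at most $\Delta^2\sigma_k^2/(\epsilon_k-\mu')$ and lowers no other level. Write $D'=E_g-\mu'$, and let $\Sigma_0\le\Sigma$ be the self-energy for $v=0$. Using $\ln(1+t)\le t$, and dividing $\mu'$ optimally between electrons and holes, we obtain

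$$
\mathcal P(\mu',\Delta)\le\frac{2\sqrt{m_em_h}\,(k_BT)^2}{\pi\hbar^2}e^{-\beta D'/2}+\Sigma_0(\mu')\frac{n_{ph}}N .
$$

Moreover $\Sigma_0(\mu')-\Sigma_0(\mu)\le G\ln(D/D')$ and $\mathcal P(\mu,0)\ge0$. The choice $\delta=2k_BT$ gives

$$
n\le n_T+\frac{J+G\ln(D/D')}{2Nk_BT}\,n_{ph}.\tag{A14}
$$

Suppose $n_{ph}$ tended to zero along a sequence of growing areas. Equations (4) and (A14) would then give $J\le Gn_T/n_s$. This proves Eq. (7).

To show that Eq. (4) is optimal, take $m_e=m_h$ and keep the interaction fixed. Fix $t=k_BT/D$ and $0<\gamma<1$, and let $D\to\infty$ with $\delta=\sqrt{v_0D}$. The free density $n_0=\partial_\mu\mathcal P(\mu,0)$ is then a fixed multiple of $\nu D$. Define

$$
\Sigma_T(\mu)=2Ng_0^2\int_k\sigma_k^2\,\frac{\tanh[\beta(\epsilon_k-\mu)/4]}{\epsilon_k-\mu},\qquad H=\Sigma_0(\mu)-\Sigma_T(\mu)=[1-O(t)]\,\frac{Gn_0}{\nu D}.
$$

Tune the cavity to $\hbar\omega_c=\mu+\Sigma_T(\mu)+\gamma H$, so that $J\ge(1-\gamma)H$. For equal masses $\mathcal P$ is concave in $\Delta^2$, because $\tanh(\beta E/2)/E$ decreases with $E$. Hence $\mathcal P(\mu',\Delta)\le\mathcal P(\mu',0)+\Sigma_T(\mu')n_{ph}/N$. Since $\Sigma_T(\mu')-\Sigma_T(\mu)=O(G\delta/D)=o(H)$, Eq. (A13) becomes

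$$
\delta\,n+[\gamma-o(1)]\,H\,\frac{n_{ph}}N\le[1+o(1)]\,\delta\,n_0 .
$$

It follows that $n\le[1+o(1)]n_0$ and $n_b=o(n_0)$, while $n_s/\nu D\to1$. In the limit, the ratio of the two sides of Eq. (4) is at least $(1-\gamma)[1-O(t)]$. This is arbitrarily close to one for small $\gamma$ and $t$.

Finally, for the GaAs interaction, summing a row of the matrix bounds its norm by $(2\pi\bar e^2/q)e^{-qb}\coth(qd/2)$. Because $t\coth t\le\sqrt{1+t^2}$, we may take

$$
W=\frac{\bar e^2}2\max_q\,e^{-qb}\sqrt{q^2+4/d^2}.
$$

The maximum lies at $q=0.4$ nm$^{-1}$ and gives $W\le13.3$ meV. The remaining constant in Table I is

$$
\theta=\frac{\bar e^2\kappa}{D}\Big\{\mathrm{Ci}(\kappa b)\sin\kappa b+\big[\tfrac\pi2-\mathrm{Si}(\kappa b)\big]\cos\kappa b\Big\}.
$$
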